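\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\head[1]{\smallskip\noindent\textbf{#1.}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\one{\mathbf{1}}
\newcommand\EXP{\textsc{exptime}}

\begin{document}
\title{Liveness of Parameterized Timed Networks:\\ Dense Time and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study liveness for networks of arbitrarily many identical timed processes that synchronize by rendezvous and have no controller. Aminof, Rubin, Spegni and Zuleger proved the model checking problem decidable when time is discrete. We show that it is decidable in dense time, with any number of clocks per process, for specifications whose violations are described by timed B\"uchi automata. We also settle the complexity in discrete time. For LTL and B\"uchi specifications, the problem is \EXP-complete for systems with rendezvous and symmetric broadcast, and 2\EXP-complete for timed networks with constants in binary. The decision procedure lets processes exchange their clocks, which reduces the problem to the theory of the reals. A convexity argument then shows that the exchanges can be dispensed with.
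\end{abstract}

\section{Introduction}
A timed network consists of identical timed automata that run in parallel and synchronize by rendezvous~\cite{aj03,adm04}. Its \emph{parameterized model-checking problem (PMCP)} asks whether a specification holds for every number of processes. If one process is a distinguished controller, liveness is undecidable already with one real-valued clock per process~\cite{aj03}. Aminof, Rubin, Spegni and Zuleger~\cite{arsz15} showed that liveness is decidable without a controller, provided that time is discrete. Their journal version~\cite{arsz25} places the underlying problem between \textsc{pspace}-hardness and \EXP. Is discrete time needed, and what is the true complexity? This paper answers both questions.

\paragraph{System model:}
We consider controllerless networks with $k$-wise rendezvous and any number of clocks, in dense or discrete time. In discrete time such a network translates into an \emph{RB-system}~\cite{arsz15}. This is a system of finite-state processes with rendezvous and a symmetric broadcast, which plays the role of the clock tick.

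\paragraph{Our Techniques and Results:}
We prove two theorems.
\begin{enumerate}
\item In dense time, the PMCP over time-divergent runs is decidable when the bad executions are given by a nondeterministic timed B\"uchi automaton (Theorem~\ref{thm:dense}). This covers LTL and all $\omega$-regular specifications.
\item In discrete time, the PMCP for LTL and B\"uchi specifications is \EXP-complete for RB-systems and 2\EXP-complete for timed networks with binary constants (Theorem~\ref{thm:hard}). Hardness holds for one clock, $k=2$ and a fixed formula.
\end{enumerate}
The 2\EXP\ lower bound also holds in dense time, but we do not determine the exact complexity there. Theorem~\ref{thm:dense} does not cover Zeno runs, or the B- and S-automata that \cite{arsz15} allows as specifications in discrete time.

Dense time brings two difficulties. First, the fractional parts of the reset times may drift forever, so that no configuration repeats. We divide the unit interval into blocks that drift right, drift left or stand still, and describe a run in coordinates that move with the blocks. Second, a process ties several fractional parts together, and their joint distribution has no bounded dimension. We relax the problem by conserving only the distribution of each single clock, and decide the relaxation. Most of the work goes into showing that the relaxation is exact once a graph condition is added. For the lower bounds, we let the sizes of populations of processes solve a long and narrow linear program.

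\paragraph{Related Work.}
In dense time without a controller, safety was shown decidable for one clock by Abdulla et al.~\cite{aacmt18}, and for several clocks by Andr\'e et al.~\cite{ajks}. Lemma~\ref{lem:reach} is their saturation argument. The earlier liveness results in dense time that we know of concern processes communicating by Boolean guards~\cite{ss20}.

Running systems side by side and passing to rational multiplicities are ideas from~\cite{arsz15}. Lemma~\ref{lem:acc} and Section~\ref{sec:assemble} adapt the analysis of continuous Petri nets by Fraca and Haddad~\cite{fh15}. Hofman and Lasota~\cite{hl18} use such nets to sweep over ordered data. Lemma~\ref{lem:polya} is a parametric one-variable form of the local-global principle of Einsiedler, Mouat and Tuncel~\cite{emt03}; see also Dong~\cite{dong23}. Our cuts resemble the corner points of~\cite{bbl08}, and the eigenvector argument in Section~\ref{sec:balance} goes back to Krein and Rutman~\cite{kr48}. The lower bounds combine the simulation of Turing machines by Siegelmann and Sontag~\cite{ss95} with linear programming duality.

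\section{Definitions and Preliminaries}

\head{Timed Networks}
A \emph{template} $T$ has finitely many locations, some of them initial, finitely many clocks, and finitely many \emph{moves} between locations. A move has a guard, a set of clocks to reset, and a label $a_j$, where $a$ is an action and $1\le j\le k$. Guards are Boolean combinations of comparisons of a clock with an integer. The network $T^n$ consists of $n$ copies of $T$, started in initial locations with all clocks zero. In each step either time advances, or $k$ different processes make enabled moves labeled $a_1,\dots,a_k$ for some action $a$. Delays are real in dense time and integral in discrete time. As in~\cite{arsz15} there are no invariants, so a process may stop moving forever. The \emph{offset} of an instant is its fractional part.

\head{Executions and the Parameterized Model-Checking Problem}
An \emph{execution} is the timed sequence of moves of process~$1$ in a run of some $T^n$. In dense time we consider infinite executions of time-divergent runs. The PMCP asks whether no such execution is accepted by a given timed B\"uchi automaton~\cite{ad94}.

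Add to $T$ a disjoint copy of its product with the automaton, and call a move of this copy \emph{accepting} if it enters an accepting state. The product only observes the process. Hence it suffices to decide the following question.
\begin{quote}
$(*)$\quad Does some $T^n$ have a time-divergent run with infinitely many accepting moves?
\end{quote}

\head{Useful lemmas}
The first lemma is immediate, since guards compare differences of time stamps with integers. Regions are those of~\cite{ad94}.

\begin{lemma}\label{lem:basic}
Runs of equal duration can be executed side by side in a larger network. Applying an increasing homeomorphism of $[0,1)$ to the offsets of all time stamps maps runs to runs and preserves the regions visited.
\end{lemma}

Let $\cF\subseteq\R_{\ge0}^P$ be a convex cone in which membership depends only on the support. Let $\cR$ be a convex cone of \emph{steps} $(F,y,F')$, where $F,F'\in\cF$ and the label $y$ is a vector. Assume that $\cR$ contains the \emph{idle} steps $(F,0,F)$ for all $F\in\cF$. A \emph{$C$-step} is a triple $(F,y,F')$ with $F,F'\in\cF$ for which some $(E,y,E')\in\cR$ satisfies
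\[
E'-E=F'-F,\qquad E\le CF,\qquad E'\le CF'.
\]

\begin{lemma}\label{lem:acc}
\begin{enumerate}
\item[(i)] For $N>C\ge1$, a $C$-step with label $y$ can be refined into $N$ steps with label $y/N$.
\item[(ii)] Let $(F_a,y_a,F_{a+1})_{a\in\Z}$ be steps that are idle for large $|a|$. After averaging enough consecutive shifts of this sequence, at most $2|P|$ steps change the support.
\item[(iii)] For large $C$, a finite stretch of steps with constant support merges into one $C$-step, labeled by the sum of the labels.
\end{enumerate}
In particular, a finite sequence of unlabeled steps can be replaced by $4|P|+1$ $C$-steps, for some $C$.
\end{lemma}
\begin{proof}
(i) Put $F_i=F+\frac iN(F'-F)$. For $0\le i<N$, the vector $F_i-E/N$ is a convex combination of $F-E/N$ and $F'-E'/N$. These have the supports of $F$ and $F'$, so $F_i-E/N\in\cF$. Adding its idle step to $(E,y,E')/N$ gives a step from $F_i$ to $F_{i+1}$.
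(ii) After averaging, the set of $a$ at which a given coordinate of $F_a$ is positive is an interval.
(iii) Take for $(E,y,E')$ the sum of the steps.
\end{proof}

We use Tarski's theorem~\cite{tarski} that the first-order theory of the reals has effective quantifier elimination.

\begin{lemma}\label{lem:polya}
Let $B$ be a matrix of Laurent polynomials in $Z$ with coefficients in $\Q[C]$. Consider the pairs $(C,f(1))$, where $Bf=0$ and $f$ is a vector of Laurent polynomials with nonnegative real coefficients. The set of these pairs is effectively semialgebraic.
\end{lemma}
\begin{proof}
Fix $C$ and a candidate value $c\ge0$, and delete the coordinates in which $c$ vanishes. We claim that $f$ exists iff the following first-order conditions hold.
\begin{enumerate}
\item[(a)] For every $K>1$ there is $\varepsilon>0$ such that, for a dense set of $\zeta\in[1/K,K]$, some vector in $\ker B(\zeta)$ has all its entries in $[\varepsilon,1]$.
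\item[(b)] $c$ is a limit of vectors in $\ker B(\zeta)$ as $\zeta\to1$, $\zeta\ne1$.
\end{enumerate}
The vectors $f(\zeta)$ show necessity. Conversely, by the Smith normal form, the solutions of $Bf=0$ have a basis matrix $D$ of full column rank at every $\zeta>0$. Its columns span $\ker B(\zeta)$ for all but finitely many $\zeta$. By continuity, the image of $D(\zeta)$ contains a positive vector for every $\zeta>0$, and the image of $D(1)$ contains $c$.

Each polyhedron $\{z:D(\zeta)z\ge\one\}$ has a vertex, and one choice of tight rows serves for arbitrarily large $\zeta$. Cramer's rule thus gives a solution $f_\infty$ that is positive on $[K/2,\infty)$ for some $K>2$. Likewise, enlarging $K$, some solution $f_0$ is positive on $(0,2/K]$. A partition of unity and Weierstrass approximation give a solution $f_1$ that is positive on $[1/(2K),2K]$ and has $f_1(1)=c$. For large $n$, the solution
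\[
f_1+(Z-1)^2\big((Z/K)^nf_\infty+(KZ)^{-n}f_0\big)
\]
is positive on $(0,\infty)$ and has value $c$ at $1$. By P\'olya's theorem~\cite[Theorem~56]{hlp}, multiplying it by a high power of $(1+Z)/2$ makes all coefficients nonnegative.
\end{proof}

\section{The Unwinding of a Timed Template}\label{sec:unwind}
In this section we restate $(*)$ in terms of a single time unit. Let $R_n$ be the set of regions that a process can occupy on reaching the integer time $n$, in networks of any size.

\begin{lemma}\label{lem:reach}
One can compute $n_0$, $r\ge1$ and the sets $R_n$, such that $R_{n+r}=R_n$ for all $n\ge n_0$.
\end{lemma}
\begin{proof}
It suffices to compute $R_{n+1}$ from $R_n$. Add a clock $t$ that measures the time since $n$. Close $R_n$ under the following rule: a move labeled $a_j$ may be made if each of $a_1,\dots,a_k$ is enabled in some region of the set. Next take the time successors with $0<t<1$, and close this new set under the same rule and under delays within $0<t<1$. Its successors with $t=1$ form $R_{n+1}$. Clearly no region is missed. Conversely, by Lemma~\ref{lem:basic}, a region occupied at some instant of $(n,n+1)$ can be occupied at any other, and the $k$ partners can come from separate runs.
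\end{proof}

The \emph{phase} of the time unit $[n,n+1)$ is $n\bmod r$. We tag each action with the phase in which it is taken.

\head{States and edges}
A \emph{state} describes a process at an integer time $n\ge n_0$. It consists of the phase, a region in $R_n$, and a bit that says whether the process made an accepting move in the previous time unit. Its \emph{atoms} are the distinct nonzero offsets of the last resets of the clocks that do not exceed the largest constant.

An \emph{edge} describes a possible behavior of one process during $[n,n+1)$, ignoring its partners. Its atoms are those of its source state and the nonzero offsets at which the process moves. The edge records their order, the word of moves made at each of them and at offset $0$, and which of them belong to the source and to the target state. Numerical offsets are not recorded.

In addition, the atoms of every state and edge are divided into consecutive \emph{groups}, each of \emph{type} $+$, $-$ or $0$. Groups of type $0$ are singletons; the others are called \emph{drifting}. The grouping of an edge restricts to the groupings of its source and target. The \emph{outline} of an edge is obtained by erasing its words and the atoms that belong to neither state. There are finitely many outlines.

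\head{Solutions}
Take a finite nonempty sequence of \emph{blocks}, each with a type. To \emph{place} an edge, assign its groups, in order, to distinct blocks of their types, and give each drifting atom a rational \emph{position}. Positions increase along groups of type $+$ and decrease along groups of type $-$. The words \emph{above} and \emph{below} always refer to positions. Placing an edge also places its source and its target, where \emph{the positions in the target are decreased by one}. A \emph{site} is the offset $0$, a block of type $0$, or a position in a drifting block.

A \emph{solution} is a finite multiset of placed edges that contains an accepting move and satisfies:
\begin{enumerate}
\item[(S1)] the words at each site can be interleaved into a sequence of rendezvous;
\item[(S2)] every placed state occurs equally often as a source and as a target.
\end{enumerate}

\begin{lemma}\label{lem:solution}
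The answer to $(*)$ is positive iff a solution exists.
\end{lemma}
\begin{proof}
Take a run as in $(*)$. There are times $n\ge n_0$ and $n+\ell$, with an accepting move between them, at which every process has the same state and the atoms of all processes have the same relative order. Some increasing homeomorphism $\psi$ of $(0,1)$ maps the atoms at time $n$ to those at time $n+\ell$. The fixed points of $\psi$ are blocks of type $0$. The maximal intervals on which $\psi(\theta)>\theta$, or $\psi(\theta)<\theta$, are blocks of type $+$, or $-$. We keep the finitely many blocks that contain an atom during $[n,n+\ell)$.

Each drifting block has a real coordinate, increasing for $+$ and decreasing for $-$, in which $\psi$ is the translation by $\ell$. In the time unit $[n+t,n+t+1)$, let the position of an atom be its coordinate minus $t$. Then each process traces a closed walk of $\ell$ placed edges, and these edges together satisfy (S1) and (S2). A homeomorphism of $\R$ commuting with translation by $1$ makes the positions rational.

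Conversely, given a solution, use (S2) to match each edge with a successor. Start one process on each edge and let it follow the successors. Embed the blocks, in order, as points and open intervals of $(0,1)$, with coordinates as above. In the $t$-th time unit, position $p$ stands for coordinate $p+t$. Every time unit then uses the whole multiset, and by (S1) it can be executed.

Choose a starting time $n\ge n_0$ in the phase of an edge with an accepting move, and keep only the processes that start in this phase. They rendezvous only with each other. Their starting regions lie in $R_n$, so by Lemma~\ref{lem:basic} the starting configuration is reachable with the help of further processes, which then stop moving.
\end{proof}

\head{Loops}
Let $H$ be a finite graph whose vertices and edges are labeled by states and edges as above. Following a drifting atom along a walk, from the edge where it appears to the edge where it disappears, gives a \emph{token}. Following a group gives a \emph{thread}. In a closed walk we follow them cyclically, so a thread is either \emph{finite} or \emph{cyclic}.

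A \emph{positioning} of a walk gives positions to the drifting atoms, correctly ordered in each group and decreasing by one along each token. A \emph{weak} positioning allows ties. The \emph{coordinate} of an atom in the $t$-th edge is its position plus $t$; it is constant along a token. Different threads can be positioned independently.

A closed walk is a \emph{loop} if it has a positioning and its threads have a linear order that agrees with the order of the groups in every edge. Taking convex combinations shows that every weak positioning of a loop is a limit of positionings. We call $H$ \emph{recurrent} if each of its edges lies on a loop.

A \emph{cut} of a walk labels each drifting atom \emph{lower} or \emph{upper}, constantly along tokens, so that in each group the upper atoms are above the lower ones.

\begin{lemma}\label{lem:close}
Recurrence is decidable and depends only on the vertices and the outlines of the edges. If $H$ is recurrent, there is a constant $c$ with the following properties.
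\begin{enumerate}
\item[(i)] Every walk extends to a loop by adding at most $c$ edges.
\item[(ii)] Every weakly positioned walk whose first and last states have positions at most $a$ extends to a weakly positioned loop. The $t$-th added edge has positions at most $a+1-t$, except that the last $c$ edges have positions at most $a+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Addresses} for a walk are rational labels on its groups that are constant along threads and increase within each edge. Call a closed walk \emph{good} if it has addresses that agree on its first and last state, and a cut in which the first state is all lower and the last state all upper.

A high power of a loop is good: cut it at a suitable coordinate. Conversely, a good walk of length $\ell$ is a loop. Order its threads by address. Give the first state coordinates in $(0,\frac12)$ and the last state these coordinates plus $\ell$. Then choose the coordinates of the lower tokens going forward, below $\frac34$, and those of the upper tokens going backward, above $\frac34$.

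So an edge lies on a loop iff it starts a good walk. This depends only on outlines. It is decided by a finite search that stores the vertex, the cut, and the order type of the current and the initial addresses.

(i) Give the walk addresses. Increasing tuples of equal length are related by automorphisms of $(\Q,<)$, so every addressed edge lies on a closed addressed walk. Hence we can return from the last addressed state to the first. Pairs of addressed states have finitely many order types, so a return of bounded length exists. Now append a fixed good walk $\rho$ at the first vertex. The result is good.

(ii) Proceed as in (i), but append many copies of $\rho$. Going forward, give each new token the coordinate of a neighbor in its group, or, if there is none, the largest coordinate that the stated bound allows. In the last copy do this only for the lower tokens. Position its upper tokens in the same manner going backward from the first state, using position $a$ when there is no neighbor. They have positions at most $a+|\rho|$. With enough copies of $\rho$ they lie above the lower tokens.
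\end{proof}

\section{Solving PMCP of Liveness Specifications}
Given a multiset of placed edges and a block $b$, \emph{mark} each edge and state by recording which of its groups lie left of, in, and right of $b$. The marked edges form a graph $H_b$. A \emph{relaxed solution} is defined like a solution, with (S2) replaced by:
\begin{enumerate}
\item[(R2)] every state $s$ occurs equally often as a source and as a target, and this remains true when we count only the copies of $s$ in which one given atom is at one given site;
\item[(R3)] every graph $H_b$ is recurrent.
\end{enumerate}
Intuitively, (R2) lets processes in the same state exchange their atoms at integer times. A solution decomposes into closed walks of placed edges, so it is a relaxed solution.

\begin{proposition}\label{prop:decide}
It is decidable whether a relaxed solution exists.
\end{proposition}

\begin{proposition}\label{prop:exact}
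If a relaxed solution exists, then a solution exists.
\end{proposition}

The propositions are proved in the rest of this section. With Lemma~\ref{lem:solution} they give the main theorem.

\begin{theorem}\label{thm:dense}
The PMCP of dense-time networks without a controller, with any number of clocks, is decidable for specifications whose bad executions are given by a timed B\"uchi automaton.
\end{theorem}

\subsection{Deciding the Existence of Relaxed Solutions}

\head{Counter Representation}
A finite automaton can check an edge by reading it from left to right, move by move, while simulating the region automaton. We let it guess the outline at the start and remember how much of the outline it has read. We also let it read block boundaries. Between two boundaries it reads at most one group, which must be complete and have the type of the block.

Let $P$ be its set of states. Sweeping over the sites with one copy of the automaton per placed edge gives a sequence of counter vectors in $\R_{\ge0}^P$. For the moment we allow real multiplicities. By Lemma~\ref{lem:close}, whether $H_b$ is recurrent is a decidable property of the support of the vector at the end of block $b$.

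\head{One site}
A site is a step $(F,(y,y'),F')$. Here $y(s,i)$ counts the atoms at the site that are the $i$-th atom of a source $s$, and $y'(s,i)$ does the same for targets. In such a step some copies begin an atom, then a sequence of rendezvous takes place, and then these copies finish their atom.

The first and last parts are linear conditions. So is the simultaneous firing of disjoint rendezvous, and by Lemma~\ref{lem:acc} a sequence of such firings amounts to $4|P|+1$ $C$-steps. Hence the steps at sites of a given type form a convex cone containing the idle steps. This cone is an increasing union over $C$ of projections of the nonnegative solutions of a homogeneous linear system, whose coefficients are polynomial in $C$. The $C$-steps of this cone have a description of the same form.

\head{One block}
By (R2), a block of type $0$ is a single step with $y=y'$. A drifting block with positions in $\frac1m\Z$ is a sequence of steps $(F_a,(y_a,y'_a),F_{a+1})_{a\in\Z}$ that are idle for large $|a|$ and satisfy $y_a=y'_{a\pm m}$, the sign being the type.

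We can fix $m$. Averaging shifts preserves these conditions and the limits of $F_a$. By Lemma~\ref{lem:acc}(ii) we may thus assume that the support changes at no more than $2|P|$ residues modulo $m$. Cut the sequence $m$-periodically around these residues, merge the stretches between them by Lemma~\ref{lem:acc}(iii), and pad with idle steps. This gives a block of $C$-steps with $m=4|P|+1$. By Lemma~\ref{lem:acc}(i), any such block can be refined into an ordinary one.

So drifting blocks correspond to nonnegative sequences $g=\sum_a g_aZ^a$ that are eventually constant in both directions, have $y=y'=0$ at both ends, and satisfy a fixed system $A(Z)g=0$ with parameter $C$. The nonnegative, eventually constant sequences are exactly those of the form
\[
g=p+q^-\sum_{a<0}Z^a+q^+\sum_{a\ge0}Z^a,
\]
where $p,q^-,q^+$ are vectors of Laurent polynomials with nonnegative coefficients. The limits of $g$ are $q^-(1)$ and $q^+(1)$. The system holds iff
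\[
A(Z)\big((1-Z)p-q^-+q^+\big)=0\quad\text{and}\quad A(1)q^-(1)=0.
\]
By Lemma~\ref{lem:polya}, the relation between the counter vectors before and after a block is effectively semialgebraic.

\begin{proof}[Proof of Proposition~\ref{prop:decide}]
Let $\cF$ be the set of counter vectors between blocks for which an empty block would have a recurrent graph. Under (R3) all vectors between blocks lie in $\cF$, because the graph of an empty block next to $b$ is an image of $H_b$. Let $\cB_\sigma\subseteq\cF\times\cF$ relate the vectors before and after a block of type $\sigma$ with a recurrent graph.

Unions of recurrent graphs are recurrent, and two blocks of the same type can be added after passing to a common $m$. So $\cB_\sigma$ is a semialgebraic convex cone containing the idle steps. The same is true of the composition $\cB_+\cB_-\cB_0$. By Lemma~\ref{lem:acc}, its transitive closure is effectively semialgebraic.

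The existence of a relaxed solution with real multiplicities is now a sentence about the reals. It asserts a passage from initial to final states of the automaton, through the site at offset $0$ and this transitive closure, in which every state $s$ has equal mass as a source and as a target and some accepting bit has positive mass.

If the sentence holds, refine all $C$-steps and fix all supports. What remains is a finite homogeneous linear system with rational coefficients and a positive solution. It has a positive integer solution, which decomposes into runs of the automaton, that is, into placed edges.
\end{proof}

\subsection{Balancing Loops}\label{sec:balance}
Fix a relaxed solution, and number its blocks $1,2,\dots$ from the left.

\head{Weights}
At each site fix a sequence of rendezvous as in (S1), number them, and record in each move the number of its rendezvous. From now on edges carry these numbers. Let $G$ be the finite graph of the edges that occur. The outlines have not changed, so the graphs $H_b$ are recurrent, and hence so is $G$.

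Give each word of moves a \emph{weight} vector. For each number $t$, action $a$ and $j<k$, it counts the moves numbered $t$ with label $a_j$, minus those with label $a_{j+1}$. We use separate coordinates for offset $0$ and for each of the three types. In the relaxed solution the weights at each site sum to zero. Conversely, a multiset of placed edges of $G$ with this property satisfies (S1), since a word contains each number at most once.

\head{Vectors}
We treat two kinds of recurrent graph $H$ at once. The first is $H=G$, in which all groups and the offset $0$ are \emph{counted}. The second is the union $H_{j,\sigma}$ of the graphs $H_b$ over the blocks $b\le j$ of type $\sigma$, in which only the group marked as lying in the block is counted.

Let $\cA$ be the set of pairs $(e,i)$, where $i$ is a counted drifting atom of an edge $e$ of $H$. Let $\Lambda$ be the ring of real polynomials in the $Z^p$, $p\in\Q$. For $f\in\Lambda^\cA$, read the coefficient $f(e,i,p)$ of $Z^p$ as the mass of copies of $e$ with $i$ at position $p$. Thus $Z^\delta$ translates positions by $\delta$. Let $\cT$ consist of the $f$ for which, for each counted drifting atom of a vertex and each position, the entering and the leaving mass agree. Put
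\[
\cW=\Big\{(x,f):\ x\text{ is a real circulation on }H,\ f\in\cT,\ \sum_pf(e,i,p)=x(e)\Big\}.
\]
A positioned loop gives an element of $\cW$. Call $(x,f)$ \emph{balanced} if the weights of the counted drifting atoms cancel at every position, and the other counted weights cancel when taken with multiplicities $x$. The balanced vectors form a subspace $\cN$.

By (R2), the relaxed solution gives a vector $(\alpha,\varphi)\in\cN$ with $\alpha>0$ on all edges of $H$. For $G$, forget the blocks. For $H_{j,\sigma}$, add up the marked multisets of the blocks concerned.

\begin{lemma}\label{lem:balance}
There is a finite set $\Pi_H$ of loops of $H$ with the following properties.
\begin{enumerate}
\item[(a)] Every positioned loop becomes balanced on adding a nonnegative combination of positioned loops from $\Pi_H$.
\item[(b)] If $H=H_{j,\sigma}$, the weights of any positioned counted thread of a loop are cancelled by a nonnegative combination of positioned counted threads of loops from $\Pi_H$.
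\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be the cone generated by the positioned loops. Put $\cK=\cC+\cN$ and $L=\operatorname{span}\cC+\cN$, and write $u\preceq v$ if $v-u\in\cK$. The main task is to show that $\cK=L$. In this proof all tokens are counted.

The module $\cT$ is the kernel of a matrix over $\R[Z^{\pm1}]$. By the Smith normal form it has a basis that extends to a basis of $\Lambda^\cA$. Hence
\begin{equation}\label{eq:summand}
\cT\cap J\Lambda^\cA=J\cT\qquad\text{for every ideal }J\subseteq\Lambda,
\end{equation}
and the coefficients of $f\in\cT$ in this basis are supported within bounded distance of the support of $f$. Nonnegative elements of $\cT$ decompose into positioned tokens. Every pair of $\cA$ occurs in $\varphi$, so any $f\in\cT$ is dominated by a nonnegative combination of translates of $\varphi$. In particular, tokens span $\cT$. We call such a combination $b_\tau\ge\tau$ a \emph{completion} of the token $\tau$. Its weights cancel at every position.

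\head{Step 1: finitely many generators}
Expand the basis of $\cT$ into positioned tokens $\tau$, and expand each $b_\tau-\tau$ as well. By Lemma~\ref{lem:close}(i), each of these finitely many tokens $\tau$ lies in a positioned loop $\gamma_\tau$. Choose $m$ so that $\tau$ can always be raised within $\gamma_\tau$ by any rational $\delta\in[0,1/m]$.

Let $\cG$ consist of the $\gamma_\tau$ and finitely many further positioned loops. Choose these so that the edge counts of the loops in $\cG$ span those of all loops, and likewise for their counted threads. The \emph{translates} of $\cG$ are the $Z^{j/m}\gamma$ with $\gamma\in\cG$ and $j\in\Z$.

\smallskip\noindent\emph{Claim 1. Every $(0,f)\in\cW$ lies in $\operatorname{span}\cC$. If $v=(x,f)\in\operatorname{span}\cC$ and $f$ is supported in an interval $I$, then $v\equiv\Gamma^+-\Gamma^-$ modulo $\cN$. Here $\Gamma^+$ is a nonnegative combination of positionings of loops of $\cG$, and $\Gamma^-$ is a nonnegative combination of translates with $j/m$ within bounded distance of $I$.}

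\smallskip
Subtracting a linear combination of translates, we may assume that $x=0$. Then the coefficients of $f$ in the basis vanish at $Z=1$. So $f$ is a linear combination of terms $Z^{j/m}(Z^\delta-1)\tau$, with $0<\delta\le1/m$, with $j/m$ near $I$, and with $\tau$ from the expansion of the basis. Now $(0,(Z^\delta-1)\tau)=\gamma'_\tau-\gamma_\tau$, where $\gamma'_\tau$ has $\tau$ raised by $\delta$. For the opposite sign, use
\[
(0,(1-Z^\delta)\tau)\equiv(0,(Z^\delta-1)(b_\tau-\tau))\pmod{\cN}
\]
and treat the tokens of $b_\tau-\tau$ in the same way. This proves the claim. Applied to $-v$, it shows that $v$ is $\preceq$ a combination of translates near $I$.

\head{Step 2: moving an imbalance down or up}
Let $h(e,i)$ be the highest position of $(e,i)$ in $\varphi$. Since $\varphi$ comes from placed edges, there is $\eta>0$ with $h(e,i')\ge h(e,i)+2\eta$ whenever $i'$ is above $i$ in a group. Since $\varphi\in\cT$, the highest position of an atom of a vertex is attained both by an entering and by a leaving edge.

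A positioned token has \emph{level at least $\nu$} if $p+\nu\le h(e,i)$ for each of its occurrences $(e,i,p)$. Such a token has a completion all of whose tokens have level at least $\nu$, namely a large multiple of the sum of the $Z^{p-h(e,i)}\varphi$.

\smallskip\noindent\emph{Claim 2. A token $\tau$ of level at least $\nu$ lies in a positioned loop whose other tokens have level at least $\nu+\eta$.}

\smallskip
Start with the walk of $\tau$. Call $\tau$ and the atoms above it in its group upper, and give all upper atoms the coordinate of $\tau$. Those other than $\tau$ satisfy $p+\nu+2\eta\le h(e,i)$.

While the first state has an upper atom, take the lowest one, and prepend an edge that attains its highest position. In this edge, call that atom and those above it upper. The inequality is preserved. Positions grow as we go backward, so this process stops. Extend the walk forward in the same way, until no upper atom remains or the upper atoms are below a very low position $a$.

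Give all other drifting atoms one common, still lower coordinate, and close the walk by Lemma~\ref{lem:close}(ii). If $a$ is low enough, all tokens other than $\tau$ have level at least $\nu+2\eta$. Perturb this weak positioning slightly into a positioning, and translate it to restore $\tau$. This proves the claim.

\smallskip\noindent\emph{Claim 3. Every $\gamma\in\cG$ is $\preceq$ a nonnegative combination of translates with $j<0$, and also one with $j>0$.}

\smallskip
Start with $\Gamma=\gamma$ and call its tokens open. In one round, do the following for each open token $\tau$. Take a completion as above, and add to $\Gamma$ the loops that Claim~2 provides for the tokens of $b_\tau-\tau$, with the corresponding multiplicities. Declare $\tau$ and the tokens of $b_\tau-\tau$ closed, and the other new tokens open.

Each round raises the least level of an open token by at least $\eta$. So after finitely many rounds, all open tokens lie below any prescribed position $a$. The closed tokens sum to a combination $b$ of translates of $\varphi$. Adding $(0,(Z^{-n}-1)b)\in\cN$ for large $n$ moves them below $a$ too. Since $\gamma\preceq\Gamma$, Claim~1 gives the first assertion. The second follows from the symmetry that reverses all edges and negates all positions. This proves the claim.

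\smallskip
Let $j_0$ bound all the $|j|$ used in Claim~3, and let $o$ be the sum of the translates with $0\le j\le j_0$. By induction outward from this range, every translate is $\preceq$ a multiple of $o$. By Claim~1, so is every element of $L$.

\head{Step 3: a separating functional}
Suppose that $\cK\ne L$. Then $-o\notin\cK$. By the Hahn--Banach theorem, there is a linear functional $w$ on $L$ that is nonnegative on $\cK$ and has $w(o)=1$. Such functionals form a convex set that is compact under pointwise convergence. The commuting continuous maps $w\mapsto(w\circ Z^\delta)/w(Z^\delta o)$ act on it.

By the Schauder--Tychonoff theorem, each of these maps has a fixed point, which is an eigenvector of $Z^\delta$. The eigenvectors in our set with that eigenvalue again form a compact convex set, preserved by the other maps. Going through all $\delta\in\Q$ and using compactness, we obtain $w$ and $\lambda>0$ with $w\circ Z^\delta=\lambda^\delta w$ for all $\delta$.

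Suppose that $\lambda\ne1$. Then $(\lambda-1)w(x,f)=w(0,(Z-1)f)$. By \eqref{eq:summand}, applied to the ideal generated by the $Z^\delta-\lambda^\delta$, this vanishes whenever $f$ vanishes at $Z=\lambda$. Suppose instead that $\lambda=1$, and apply \eqref{eq:summand} to the square of that ideal. It shows that $w(x,f)=0$ whenever $x=0$ and $\sum_pp\,f(e,i,p)=0$ for all $(e,i)$. So there are real coefficients $a(e)$ and $\kappa(e,i)$ with
\begin{equation}\label{eq:formula}
w(x,f)=\begin{cases}
\sum\kappa(e,i)\,\lambda^p f(e,i,p)&\text{if }\lambda\ne1,\\[2pt]
\sum a(e)x(e)+\sum\kappa(e,i)\,p\,f(e,i,p)&\text{if }\lambda=1.
\end{cases}
\end{equation}
We use this formula to extend $w$ to $\cW$. By continuity, $w\ge0$ on weakly positioned loops.

\head{Step 4: the contradiction}
Let $g$ be a counted drifting group of $e$, with atoms $i_1,\dots,i_n$ from lowest to highest. For $U=\{i_l,\dots,i_n\}$, where $1\le l\le n+1$, and a real $c$, define the \emph{cut flow} of $(x,f)$ by
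\[
F_c(e,g,U)=\sum_{p>c}f(e,i_l,p)-\sum_{p>c}f(e,i_{l-1},p).
\]
The first sum is read as $x(e)$ if $l=n+1$, and the second as $0$ if $l=1$. For a multiset of positioned edges, $F_c(e,g,U)$ counts the copies of $e$ in which exactly the atoms of $U$ lie above $c$.

\smallskip\noindent\emph{Claim 4. If $(x,f)\in\cW$, and $x$ and all the cut flows are nonnegative, then $w(x,f)\ge0$.}

\smallskip
This yields a contradiction. Each cut flow of $(\alpha,\varphi)$ is nonnegative, and positive on some interval of values $c$. The interval is unbounded above for $U=\emptyset$ and unbounded below for $U=g$. So some nonnegative combination $v\in\cN$ of translates of $(\alpha,\varphi)$ dominates $o$ in edge counts and cut flows. Then $0=w(v)\ge w(o)=1$.

To prove the claim, fix $c$. Since $f\in\cT$, the vectors $F_{c-t}$, $t\in\Z$, form a flow over time $t$: it is conserved at each group of a vertex, separately for each set of upper atoms. Only $U=\emptyset$ occurs for small $t$, and only $U=g$ for large $t$. On any finite range of times, the flow therefore decomposes into \emph{cut threads}, that is, pieces of threads with a cut. Put $\beta(e,g,U)=\sum_{i\in U}\kappa(e,i)$.

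\smallskip\noindent\emph{Case $\lambda>1$.} Here
\[
w(x,f)=\ln\lambda\int_0^1\lambda^c\sum_t\lambda^{-t}\,\beta\cdot F_{c-t}\,dc .
\]
Fix $c$, and decompose the flow from a time when only $U=\emptyset$ occurs up to a large time $n$. The cut threads have total mass $O(n)$. Take one of them. Give its upper atoms coordinate $0$ and all other drifting atoms of its walk a very low coordinate, and close the walk by Lemma~\ref{lem:close}(ii) with $a=-n$. The added edges contribute $O(\lambda^{-n})$ to $w$, and the low atoms contribute arbitrarily little. Since $w\ge0$ on this loop, the sum of $\lambda^{-t}\beta$ along the cut thread is at least $-O(\lambda^{-n})$. Letting $n\to\infty$ shows that the integrand is nonnegative. The case $\lambda<1$ is symmetric.

\smallskip\noindent\emph{Case $\lambda=1$.} The \emph{group graph} has a node for each counted drifting group of a vertex of $H$, and one more node $*$. Each counted drifting group of an edge gives an arc from its part in the source to its part in the target, where an empty part is $*$. Since $\alpha$ is a positive circulation, both $H$ and the group graph are disjoint unions of strongly connected components.

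Call the components without $*$ \emph{permanent}. Their groups never appear or disappear along a walk, and they keep their order. So a permanent component consists of one group from each vertex of a component of $H$.

Give the arc $(e,g)$ the value $\beta(e,g,g)$. Translating one thread of a loop by any $u\in\Q$ changes $w$ by $u$ times the total value of the thread, so this total is zero. By Lemma~\ref{lem:close}(i), every finite thread lies in a loop. Also, any power of a closed walk avoiding $*$ lies in a thread of a loop that is only boundedly longer. Hence all closed walks of the group graph have value zero, and the values are the differences of a potential $V$ with $V(*)=0$.

For each arc, take $V$ times the position of the lowest atom at its head, minus the same quantity at its tail, and subtract this from \eqref{eq:formula}. By conservation, this changes the coefficients but not the functional. We may therefore assume that $\beta(e,g,g)=0$ for all arcs. Then
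\[
w(x,f)=\sum_e a(e)x(e)+\int_0^1\sum_t\beta\cdot F_{c-t}\,dc .
\]
Only finitely many different flows occur for $c\in[0,1)$. Decompose each of them over a range of times outside which only $U=\emptyset$ or only $U=g$ occurs. The \emph{cost} of a cut thread is the sum of $\beta$ along it.

A cut thread in the component of $*$ extends to a finite thread of the same cost, which lies in a loop. Giving its lower atoms coordinate $0$ and its upper atoms coordinate $u\ge0$ makes $w$ equal to a constant plus $u$ times the cost. So the cost is nonnegative.

Now take a component $S$ of $H$ with $\mu=\sum_{e\in S}x(e)>0$. In each permanent component over $S$, the cut threads have total mass $\mu$ for every $c$. Choose the cheapest cut thread used in each such component, and let $d$ be the sum of their costs. It remains to show that
\begin{equation}\label{eq:perm}
\sum_{e\in S}a(e)x(e)+\mu d\ge0 .
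\end{equation}
Take a walk in $S$ that uses each edge $e$ exactly $Nx(e)/\mu+O(1)$ times and contains the walks of the chosen cut threads. Let it also contain a stretch during which all the nonpermanent counted drifting groups of some vertex disappear. Extend it to a loop of length $\ell=N+O(1)$.

The nonpermanent threads of this loop are finite, and we give all atoms of each of them a single coordinate. In each permanent thread, let the coordinate jump from $0$ to $\ell$ along the chosen cut. On this weakly positioned loop, $w$ equals $N/\mu$ times the left side of \eqref{eq:perm}, plus $O(1)$. Letting $N\to\infty$ proves \eqref{eq:perm} and Claim~4. Hence $\cK=L$.

\head{Step 5: the set $\Pi_H$}
Since $\cK=L$, each $\gamma\in\cG$ is balanced by finitely many positioned loops. Let $\Pi_H$ consist of these loops and those of $\cG$. Applying Claim~1 to $-v$ and balancing $\Gamma^-$ shows that every $v\in\operatorname{span}\cC$ is balanced by positioned loops from $\Pi_H$. This gives (a).

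For (b), the given thread has the same edge counts as some linear combination of threads of $\cG$. The difference is a vector $(0,f)\in\cW$, which is cancelled by loops from $\Pi_H$. A thread of $\gamma\in\cG$ with a negative coefficient is cancelled by itself. One with a positive coefficient is cancelled by the other counted threads of $\gamma$ together with the loops that balance $\gamma$.
\end{proof}

\subsection{Assembling the Blocks}\label{sec:assemble}
Lemma~\ref{lem:balance}(a) balances a loop of $G$ when all blocks of a type are merged into one. It remains to put the threads of each loop into separate blocks, in the right order.

The \emph{rank} of a thread of a loop of $G$ is the least $j$ such that, for each edge $e$ and group $g$ on the thread, some copy of $e$ in the relaxed solution has $g$ in a block $b\le j$. We need two observations.
\begin{enumerate}
\item A thread of type $\sigma$ and rank at most $j$ is a counted thread of a loop of $H_{j,\sigma}$. For a finite thread this follows from Lemma~\ref{lem:close}(i). For a cyclic thread, mark its own loop.
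\item Let $\xi$ be a counted thread of a loop of $H_{j,\sigma}$. The threads marked as lying to the left have rank less than $j$. The threads of the loop can be ordered so that only these precede $\xi$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We form a finite set $\Pi$ of loops of $G$, each with a chosen order of its threads. It contains the loops of $\Pi_G$ and a loop with an accepting move. For every $j$ and $\sigma$, every loop of $\Pi_{H_{j,\sigma}}$, and every counted thread $\xi$ of that loop, it contains the underlying loop ordered as in the second observation. It also contains the loops obtained in the same way with left and right exchanged.

A \emph{batch} is a nonnegative combination of positioned threads of one type, taken from loops of $\Pi$, whose weights cancel. For $\pi\in\Pi$, let the counter $(\pi,i)$ hold the copies of $\pi$ whose first $i$ threads have been used. Each occurrence of the $i$-th thread of $\pi$ in a batch moves its multiplicity from $(\pi,i-1)$ to $(\pi,i)$. A batch is \emph{enabled} if the counters hold, beforehand, all that it removes. Call a counter \emph{attainable} if some sequence of batches makes it positive, starting with enough mass on the counters $(\pi,0)$.

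We show, by induction on $j$ and then on $i$, that $(\pi,i)$ is attainable if the first $i$ threads of $\pi$ have rank at most $j$. By the first observation and Lemma~\ref{lem:balance}(b), the $i$-th thread of $\pi$ belongs to a batch whose other members come from $\Pi_{H_{j,\sigma}}$. We take these members in the ordered loops in which they are preceded only by threads of rank less than $j$. Then every counter from which this batch removes mass is attainable. Run the corresponding sequences one after another, and then a small multiple of the batch. This makes $(\pi,i)$ positive.

Thus there is an \emph{opening} sequence of batches after which all counters are positive. Symmetrically, there is a \emph{closing} sequence that leads from a positive vector to one supported on the final counters of the loops.

Complete each thread used in these two sequences to a positioned loop, with its multiplicity. Add one more positioned copy of every $\pi\in\Pi$, and balance the sum by Lemma~\ref{lem:balance}(a) for $G$. Let $c_\pi$ be the resulting multiplicity of $\pi$. The threads of type $\sigma$ in the balanced sum form a batch. Removing from it the opening and closing batches of type $\sigma$ leaves a batch $M_\sigma$.

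Start with mass $c_\pi$ on each $(\pi,0)$. The opening sequence leads to a positive vector $u$. The closing sequence leads from a positive vector $v$ to mass $c_\pi$ on the final counter of each $\pi$. The batches $M_+,M_-,M_0$ together have effect $v-u$. For large $N$, the sequence $M_+/N,M_-/N,M_0/N$, repeated $N$ times, stays close to the segment from $u$ to $v$ and is therefore enabled.

The conditions on all these multiplicities form a finite homogeneous rational linear system, so we may take the multiplicities to be integers. Make each batch a block. Following the counters assigns the threads of each copy of a loop to increasing blocks. The resulting closed walks of placed edges satisfy (S2) and contain an accepting move. The weights cancel in each block because it is a batch, and at offset $0$ because the sum was balanced. Hence (S1) holds.
\end{proof}

\section{The Complexity in Discrete Time}

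\begin{theorem}\label{thm:hard}
For specifications given by LTL formulas or B\"uchi automata, the PMCP is \EXP-complete for RB-systems and 2\EXP-complete for discrete timed networks with binary constants. Both lower bounds hold for $k=2$ and the fixed formula $\mathsf{FG}\,\neg\mathit{acc}$. The second holds for one clock, and also in dense time.
\end{theorem}

For RB-systems, membership in \EXP\ is proved in~\cite{arsz25}. The translation of~\cite{arsz15} stores clock values up to the largest constant in the states. It is exponential in general, which gives the second upper bound. It is polynomial for one clock and polynomially bounded constants. So for both lower bounds it suffices to construct one-clock templates.

\begin{lemma}\label{lem:lp}
Fix a deterministic Turing machine. From an input one can compute in polynomial time homogeneous linear systems $\mathit{Init}(v)$, $\mathit{Step}(v,v')$ and $\mathit{Fin}(v)$ over nonnegative variables, with a distinguished variable $u$, such that the following holds. If $n$ exceeds a fixed multiple of the running time, the machine accepts iff
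\[
\mathit{Init}(v_0),\qquad\mathit{Step}(v_t,v_{t+1})\quad(0\le t<n),\qquad\mathit{Fin}(v_n)
\]
has a solution in which $u$ is positive and independent of $t$.
\end{lemma}
\begin{proof}
Write $y^+=\max(0,y)$ and $\chi(y)=y^+-(y-1)^+$. As in~\cite{ss95}, represent the tape by two binary stacks and the control state by a unit vector. Encode a stack $d_1d_2\cdots$ by $y=\sum(2d_i+1)4^{-i}$. Then $\chi(4y)$ tests for nonemptiness, $\chi(4y-2)$ is the top digit, and pushing and popping are affine in these quantities. For a bit $b$ and $y\in[0,1]$ we have $by=(y+b-1)^+$.

So one step of the machine is a fixed number of layers, each a linear map followed by $(\cdot)^+$, where the constant $1$ is carried as a coordinate. Give each layer its own coordinates, and let halting configurations repeat. This yields a fixed rational matrix $A$, a vector $\xi$ computed from the input, and a linear form $\mathit{out}$ with the following property. The iteration $x_0=\xi$, $x_{t+1}=(Ax_t)^+$ has $\mathit{out}(x_n)=1$ if the machine accepts, and $\mathit{out}(x_n)=0$ otherwise.

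Let $K\ge1$ be an integer that is at least four times the sum of the absolute values of the entries of $A$. Take $v_t=(u,x_t,\mu_t,z_t)$, and abbreviate $g_t=u\one+A^\top\mu_{t+1}/K$. The systems are
\begin{align*}
\mathit{Init}:&\quad x_0=u\xi,\quad z_0=\mu_0\cdot A\xi;\\
\mathit{Step}:&\quad x_{t+1}\ge Ax_t,\quad\mu_t\le g_t,\quad g_t\ge\tfrac u2\one,\quad z_t=\one\cdot x_{t+1}+z_{t+1}/K;\\
\mathit{Fin}:&\quad\mu_n=0,\quad z_n=0,\quad\mathit{out}(x_n)=u.
\end{align*}
Normalize $u=1$. Telescoping gives
\[
\sum_{t<n}K^{-t}\big(\mu_t\cdot(x_{t+1}-Ax_t)+(g_t-\mu_t)\cdot x_{t+1}\big)=z_0-\mu_0\cdot A\xi .
\]
In a solution the right side is zero, and all the products on the left are nonnegative, so they vanish coordinatewise. Since $g_t>0$, this forces $x_{t+1}=(Ax_t)^+$. Hence the machine accepts.

Conversely, suppose that it accepts, and take the true iterates. Going backward from $\mu_n=0$, let $\mu_t$ equal $g_t$ in the coordinates where $Ax_t$ is positive, and $0$ elsewhere. By the choice of $K$, all entries of $g_t$ lie in $[\frac12,\frac32]$. Define $z_t$ by its recurrence. The left side of the identity vanishes, so $\mathit{Init}$ holds too.
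\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use two \emph{modes}. The system of the \emph{ordinary} mode is $\mathit{Step}(v,v')$. The system of the \emph{boundary} mode is $\mathit{Fin}(v)$ together with $\mathit{Init}(v')$. Both include $u'=u$. With polynomially many auxiliary variables for slack, copying and doubling, we may assume that each constraint equates the sums over two disjoint sets of variables.

The template has one clock $x$ and several disjoint parts. One part is a self-loop that serves as the partner for moves which need no synchronization. Suppose for now that other parts, the \emph{signals}, can run forever and let any process certify the mode of the current integer time. The mode is boundary at the multiples of $n+1$ and ordinary at all other times, and a wrong mode can never be certified.

\head{Workers}
At each integer time a worker has a mode and a \emph{role}, which is a variable of that mode or is idle. Under the guard $x=0$, a worker that is not idle executes a script. It first certifies its mode. It then goes through the equations containing its variable, in a fixed global order. For equation $q$ it makes a move labeled $q_1$ or $q_2$, according to the side on which the variable occurs.

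From the end of the script, a move with guard $x=1$ resets the clock and chooses a new mode and role. A role in $v'$ must be followed by the corresponding role in $v$. Any other role may be followed by any role outside $v$. The moves that leave the script of $u$ are labeled $\mathit{acc}$. The starts of all scripts are initial.

Suppose that a run has infinitely many $\mathit{acc}$ moves. A worker that misses a deadline never moves again, so from some time on no further worker misses one. From then on, the numbers of workers in the various roles solve the system of the correct mode at each integer time. Moreover, $v'$ at one time equals $v$ at the next, and $u$ is constant and positive. By Lemma~\ref{lem:lp}, the machine accepts.

Conversely, if the machine accepts, scale a rational solution to integers and repeat it periodically, with enough workers for the largest time step. The scripts can be executed equation by equation. Some worker makes infinitely many $\mathit{acc}$ moves, and we name it process~$1$. So the formula fails iff the machine accepts.

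\head{Signals of exponential period}
For each of the first $\ell$ primes $p$, a process resets its clock when $x=p$. By self-loops it offers $\mathit{zero}_p$ when $x=0$, and $\mathit{nonzero}$ when $0<x<p$. A worker certifies the boundary mode by meeting all the $\mathit{zero}_p$, and the ordinary mode by meeting $\mathit{nonzero}$. The period is at least $2^\ell$ and the constants are polynomial in $\ell$. This proves \EXP-hardness.

\head{Signals of doubly exponential period}
Let $N=2^\ell$. We increment an $N$-bit counter once every $N$ time units, one bit at a time. Let $s_t=(m_t,b_t,c_t,o_t)$, where $s_t=0$ for $t<0$, $s_0=(1,1,0,1)$, and for $t>0$
\[
m_t=m_{t-N},\quad b_t=b_{t-N}\oplus(m_t\vee c_{t-1}),\quad c_t=b_{t-N}\wedge(m_t\vee c_{t-1}),\quad o_t=m_t\wedge c_{t-1}.
\]
Here $m_t$ marks the lowest bit, $b_t$ is the new bit, and $c_t$ is the carry. The overflow $o_t$ equals $1$ exactly at the multiples of $N2^N$.

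Short and long \emph{carriers} store a value of $s$ in their location. A short carrier with $x=1$ meets a long carrier with $x=N$. Both then store the value given by the recurrence and reset their clocks. Initially a carrier of either kind holds $s_0$. There is also an initial long carrier that holds $0$ and may take part in its first meeting whenever $0<x<N$.

By induction, a carrier reset at time $t$ holds $s_t$. One short carrier and $N$ long ones can go on forever. While $x=0$, a short carrier certifies the mode given by $o_t$. The template has size polynomial in $\ell$, which proves 2\EXP-hardness.

Workers and short carriers move only at integer times, and long carriers move only together with short ones. So the reduction is also correct in dense time.
\end{proof}

\end{document}
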